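\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\Vol}{{\cal V}}
\newcommand{\Gd}{\Gamma_{\rm d}}
\newcommand{\MS}{\overline{\rm MS}}

\title{Higgs Vacuum Decay during Inflation at Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the decay rate of the electroweak vacuum during high scale inflation to next-to-leading order in the Standard Model couplings and in slow roll, for a Higgs field confined by a curvature coupling $0<\xi<1/6$. In de Sitter space we obtain the complete one-loop rate in closed form, including the prefactor and the exact top, $W$, $Z$ and scalar determinants. It is independent of the gauge parameter and, to this order, of the renormalization scale. For constant $\epsilon=-\dot H/H^2$ we find the leading exponent exactly in $\epsilon$. For a general slow-roll history and $\xi<5/96$ we find its first-order correction from a real-time saddle point. These corrections are absent from the local de Sitter approximation. For representative couplings, $\epsilon=0.01$ increases the rate by a factor of order $10^8$, and $\epsilon=0.05$ raises the lower bound on the high scale value of $\xi$ from $0.038$ to $0.047$.
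\end{abstract}

\section{Introduction}

For the measured Higgs and top masses, the quartic coupling $\lambda$ of the Standard Model (SM) turns negative far below the Planck scale \cite{running}. Inflationary fluctuations may then carry the Higgs over the barrier in its potential, so the survival of our vacuum relates the SM parameters to the Hubble rate $H$ \cite{EGR}. Enqvist, Meriniemi and Nurmi \cite{EMN} imposed the order of magnitude condition $V(h_{\rm max})\gtrsim H^4$ on the barrier height. For $H\sim10^{14}$ GeV they found $m_t\lesssim171.8\,{\rm GeV}+0.538(m_h-125.5\,{\rm GeV})$.

This condition has since been refined by demanding that all the Hubble volumes in our past survive \cite{stoch,FKR}. It was also recognized that the coupling $\xi Rh^2/2$ is generated by loops and can protect the vacuum for heavier top quarks \cite{Herranen}. The standard bound, $\xi\gtrsim0.06$ at the electroweak scale \cite{MMR}, is derived from a nucleation rate per unit volume
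\begin{equation}\label{old}
\gamma\approx(R/12)^2\exp\left(-384\pi^2\Delta V/R^2\right).
\end{equation}
Here the exponent is the Hawking--Moss action \cite{HM}, and the barrier height $\Delta V$ is taken from the curved space potential of \cite{MNRS}.

Three approximations enter (\ref{old}). The prefactor is a dimensional estimate. The loops in $\Delta V$ are computed in an ultraviolet expansion, although the particle masses are comparable to $H$ on the barrier and smaller than $H$ in the false vacuum. Finally, the spacetime is replaced at each instant by de Sitter space. For comparison, the flat space rate is known completely at one loop \cite{flat}. In de Sitter space the one-loop rate and the associated constraint potential have been obtained for a single real scalar \cite{CCR,constraint}, but to our knowledge not for the SM. A changing $H$ has been studied in the stochastic approximation, analytically for constant $\epsilon=-\dot H/H^2$ \cite{Prokopec} and numerically for the Higgs \cite{FRR}, where it was found to be important. Those treatments assume a light field, and their noise depends on the coarse-graining scale at finite mass.

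Here we remove the first two approximations and compute the correction to the third, without a stochastic approximation. The one-loop rate is given in (\ref{rate}). For constant $\epsilon$ it applies with the shifted coupling (\ref{xihat}), and for a general slow-roll history the exponent is (\ref{Bgeneral}). The calculation is semiclassical. It uses the standard thermal description of decay in de Sitter space \cite{BW,Affleck} and neglects two-loop terms and products of $\epsilon$ with one-loop terms.

Section \ref{sec:dS} treats de Sitter space. Section \ref{sec:eps} includes the evolution of $H$ and gives the condition for survival. We discuss the results and their limitations in section \ref{sec:disc}.

\section{Standard Model vacuum decay in de Sitter space}\label{sec:dS}

We treat the Higgs doublet $\Phi$ as a spectator on a fixed background, with no direct coupling to the inflaton. We neglect the electroweak mass parameter and all Yukawa couplings except $y_t$. With $h^2=2\Phi^\dagger\Phi$ the potential is
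\begin{equation}
V(h)=\tfrac12\xi Rh^2+\tfrac14\lambda h^4 .
\end{equation}
All couplings are $\MS$ couplings at a scale $\mu$ of a few times $H$. We take $\lambda<0$ and $0<\xi<1/6$, and count $|\lambda|$, $y_t^2$, $g^2$ and $g'^2$ as small quantities of the same order at fixed $\xi$.

In this section we set $H=1$ and write $m^2=12\xi$. The local maximum is at $h_b^2=m^2/|\lambda|$. Euclidean de Sitter space is the unit four-sphere, of volume $\Vol=8\pi^2/3$, and the Hawking--Moss solution $h=h_b$ has the action
\begin{equation}\label{B}
B=\Vol\,V(h_b)=\frac{96\pi^2\xi^2}{|\lambda|}.
\end{equation}

This solution is known to be the relevant $O(4)$ symmetric one for $\xi<1/6$ \cite{bounces}. Neither gauge fields nor less symmetric configurations can lower the action. To see this, take any Euclidean solution with $\Phi\not\equiv0$. Multiplying the Higgs equation by $\Phi^\dagger$ and integrating gives $\int(2|D\Phi|^2+m^2h^2)=|\lambda|I$, where $I=\int h^4$. The Yang--Mills action is non-negative, so $S\geq|\lambda|I/4$. The sharp Sobolev inequality on the unit $S^4$ \cite{Sobolev} states that $\int(|\nabla h|^2+2h^2)\geq2\sqrt{\Vol I}$. Since $2|D\Phi|^2\geq|\nabla h|^2$ and $m^2<2$,
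\begin{equation}
|\lambda|I\geq\frac{m^2}{2}\int\left(|\nabla h|^2+2h^2\right)\geq m^2\sqrt{\Vol I}.
\end{equation}
Hence $S\geq\Vol m^4/(4|\lambda|)=B$. Equality requires constant $h$, $D\Phi=0$ and vanishing field strengths.

\subsection{Activation over the local maximum}

Let $\Gd$ be the probability per unit time that the field seen by a comoving observer escapes over the barrier. The observer's static patch has the line element
\begin{equation}
-(1-r^2)\dd t^2+\frac{\dd r^2}{1-r^2}+r^2\dd\Omega_2^2
\end{equation}
and is thermal with inverse temperature $\beta=2\pi$. The configuration $h=h_b$ is a saddle point of its energy \cite{BW}.

Radial Higgs fluctuations about the saddle have mass squared $-2m^2$. Define $\kappa>0$ by
\begin{equation}\label{kappa}
\kappa(\kappa+3)=2m^2,\qquad \kappa=\tfrac12\left(\sqrt{9+96\xi}-3\right)<1 .
\end{equation}
A mode proportional to $e^{\omega t}$, with angular momentum $l$ and regular at the origin, has the profile
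\begin{equation}
r^l(1-r^2)^{\omega/2}\,{}_2F_1\!\left(\frac{l+\omega-\kappa}{2},\frac{l+\omega+\kappa+3}{2};l+\frac32;r^2\right).
\end{equation}
For $\omega>0$ it diverges at the horizon unless the series terminates, that is, unless $\omega=\kappa-l-2n$ with $n=0,1,\dots$. As $\kappa<1$, there is exactly one unstable mode, $e^{\kappa t}(1-r^2)^{\kappa/2}$.

Near the saddle the Hamiltonian therefore separates into stable modes and one inverted oscillator. Following Affleck \cite{Affleck}, we weight the transmission probability of this oscillator with the Boltzmann factor to obtain the flux
\begin{equation}
\int_{-\infty}^{\infty}\frac{\dd E}{2\pi}\,\frac{e^{-\beta E}}{1+e^{-2\pi E/\kappa}}=\frac{\kappa}{4\pi\sin(\beta\kappa/2)} .
\end{equation}
The integral converges precisely for $\kappa<1$. The same oscillator contributes a factor of modulus $1/[2\sin(\beta\kappa/2)]$ to the Gaussian path integral, while the other modes contribute equally to the flux and to the path integral. Thus
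\begin{equation}\label{master}
\Gd=\frac{\kappa}{2\pi}\frac{|Z_b|}{Z_0},
\end{equation}
where $Z_b$ and $Z_0$ are the $S^4$ path integrals about $h=h_b$ and $h=0$. For a real scalar this agrees with the formula of \cite{CCR}, where $\kappa$ was obtained from a Langevin equation.

\subsection{Fluctuation determinants}

In a constant background the squared masses are
\begin{equation}\label{masses}
\begin{gathered}
z_h=m^2+3\lambda h^2,\qquad z_G=m^2+\lambda h^2,\\
z_W=\tfrac14g^2h^2,\qquad z_Z=\tfrac14(g^2+g'^2)h^2,\qquad z_t=\tfrac12y_t^2h^2 .
\end{gathered}
\end{equation}
We add the gauge fixing term $(\nabla\cdot A)^2/2\alpha$ for every gauge field. The ghost determinant does not depend on $h$. Constant gauge transformations remain unfixed, and their volume divides both $Z_b$ and $Z_0$. Both factors cancel in (\ref{master}), provided that we integrate over all four constant modes of $\Phi$.

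At $h=0$ the constant modes give $(2\pi/\Vol m^2)^2$. At $h=h_b$ three of them span a sphere of volume $2\pi^2h_b^3$, and the radial one gives a factor of modulus $(\pi/\Vol m^2)^{1/2}$. Using $\Vol m^2h_b^2=4B$, the ratio is
\begin{equation}\label{zeromodes}
\frac{\sqrt\pi}{2}\left(\Vol m^2h_b^2\right)^{3/2}=4\sqrt\pi\,B^{3/2}.
\end{equation}

For each non-constant scalar harmonic, with eigenvalue $p$ of $-\nabla^2$, a Goldstone mode mixes with the longitudinal mode of a vector of mass squared $z_V$. Their determinant is
\begin{equation}\label{gauge}
\left(\frac p\alpha+z_V\right)(p+z_G)-pz_V=\frac1\alpha\left[p(p+z_G)+\alpha z_Vz_G\right].
\end{equation}
Now $z_G=0$ on the barrier and $z_V=0$ in the false vacuum. The ratio of the two determinants is therefore $p/(p+m^2)$ for every $\alpha$, and the rate is gauge independent mode by mode.

Together with the radial, transverse and fermionic modes, the non-constant modes thus contribute $e^{-F}$ to $|Z_b|/Z_0$, where
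\begin{equation}\label{F}
F=F_0(-2m^2)-4F_0(m^2)+2F_1(z_W)+F_1(z_Z)-3F_{1/2}(z_t)
\end{equation}
and the masses are evaluated at $h_b$. The spectra on $S^d$ \cite{spectra} give, before renormalization,
\begin{align}
F_0(z)&=\frac12\sum_{\ell\geq1}n_\ell\ln\left(1+\frac zp\right),\nonumber\\
F_1(z)&=\frac{d-1}{2}\sum_{\ell\geq1}\frac{n_\ell\,p}{p+c}\ln\left(1+\frac{z}{p+c}\right),\label{sums}\\
F_{1/2}(z)&=\sum_{j\geq0}\frac{4\,\Gamma(j+d)}{\Gamma(d)\,j!}\ln\left(1+\frac{z}{(j+d/2)^2}\right).\nonumber
\end{align}
Here $p=\ell(\ell+d-1)$, $c=d-2$ and $n_\ell=(2\ell+d-1)\Gamma(\ell+d-1)/[\Gamma(d)\,\ell!]$.

Such determinants are familiar from de Sitter effective potentials \cite{CR,potentials}. We need their finite parts in the scheme that defines $\xi$, so we derive these explicitly. The input is the pair of coincident propagators \cite{CR}
\begin{align}
G(z)&\equiv\frac1{\Vol_d}\sum_{\ell\geq0}\frac{n_\ell}{p+z}
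=\frac{\Gamma(1-\frac d2)}{(4\pi)^{d/2}}\,
\frac{\Gamma(\frac{d-1}2+\nu)\Gamma(\frac{d-1}2-\nu)}{\Gamma(\frac12+\nu)\Gamma(\frac12-\nu)},\label{G}\\
\frac{F_{1/2}'(z)}{\Vol_d}&=2\,\frac{\Gamma(1-\frac d2)}{(4\pi)^{d/2}}
\left|\frac{\Gamma(\frac d2+i\sqrt z)}{\Gamma(1+i\sqrt z)}\right|^2,
\end{align}
where $\nu^2=(d-1)^2/4-z$ and $\Vol_d$ is the volume of $S^d$. Differentiating (\ref{sums}) and using partial fractions for the vector, we find
\begin{equation}\label{reduce}
F_0'=\frac{\Vol_d}{2}G(z)-\frac1{2z},\qquad
F_1'=\frac{(d-1)\Vol_d}{2z}\left[(c+z)G(c+z)-cG(c)\right].
\end{equation}

We set $d=4-2\delta$ and introduce
\begin{equation}
\Psi_a(\nu)=\psi(a+\nu)+\psi(a-\nu),\qquad \nu_0=\sqrt{\tfrac94-z},\qquad \nu_1=\sqrt{\tfrac14-z},
\end{equation}
where $\psi$ is the digamma function. Its recurrence relation gives $\Psi_{1/2}(\nu_1)=\Psi_{3/2}(\nu_1)-1/z$ and $\Psi_{1/2}(\nu_0)=\Psi_{5/2}(\nu_0)-1/(z-2)-3/z$. Equation (\ref{G}) also gives $16\pi^2G(c)=-1+O(\delta)$. We include the usual factor $\mu^{2\delta}$ and write $A=1/\bar\delta+1+\ln\mu^2$, with $1/\bar\delta=1/\delta-\gamma_E+\ln4\pi$. Up to $O(\delta)$,
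\begin{align}
16\pi^2G&=-(z-2+2\delta)\left[A-\Psi_{1/2}(\nu_0)\right],\nonumber\\
32\pi^2F_1'/\Vol_d&=-(3-2\delta)\left\{(z+2-2\delta)\left[A-\Psi_{3/2}(\nu_1)\right]+1\right\},\\
8\pi^2F_{1/2}'/\Vol_d&=-(z+1-2\delta)\left[A-\Psi_1(i\sqrt z)\right].\nonumber
\end{align}
The covariant $\MS$ counterterms add $(z-R/6)/\bar\delta$, $(3z+R/2)/\bar\delta$ and $(z+R/12)/\bar\delta$ to the respective right hand sides. They contain the $d$-dimensional curvature $R=d(d-1)=12-14\delta+O(\delta^2)$. The limit $\delta\to0$ then yields
\begin{align}
F_0'(z)&=\frac1{12}\left\{(z-2)\left[\Psi_{5/2}(\nu_0)-\ln\mu^2-1\right]-\frac{11}3\right\},\nonumber\\
F_1'(z)&=\frac1{12}\left\{3(z+2)\left[\Psi_{3/2}(\nu_1)-\ln\mu^2\right]-z-6\right\},\label{Fren}\\
F_{1/2}'(z)&=\frac13\left\{(z+1)\left[\Psi_1(i\sqrt z)-\ln\mu^2-1\right]+\frac56\right\}.\nonumber
\end{align}
All three functions vanish at $z=0$ by definition, so (\ref{Fren}) determines them completely.

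\subsection{The one-loop rate and its consistency}

Combining (\ref{master}), (\ref{zeromodes}) and (\ref{F}) and restoring $H$, we obtain
\begin{equation}\label{rate}
\boxed{\ \Gd=\frac{2}{\sqrt\pi}\,\kappa H\,B^{3/2}\,e^{-B-F}\ }
\end{equation}
with $B$ and $\kappa$ given by (\ref{B}) and (\ref{kappa}), and with $\mu$ measured in units of $H$ in (\ref{Fren}).

As a first check, the poles of (\ref{Fren}) nearest to the origin lie at $z=-4,-6,-4$ and have residues $5/2,5,4$. These match the lowest modes of (\ref{sums}).

As a second check, the explicit scale dependence of $F$ is
\begin{equation}\label{mudep}
-\frac{\partial F}{\partial\ln\mu}=2m^2+\sum_{V=W^\pm,Z}\left(\frac{z_V^2}4+z_V\right)-z_t^2-2z_t .
\end{equation}
With $Y=3y_t^2-\frac94g^2-\frac34g'^2$, the known beta functions \cite{running,MNRS} are
\begin{align}
16\pi^2\beta_\xi&=(\xi-\tfrac16)(12\lambda+2Y),\nonumber\\
16\pi^2\beta_\lambda&=24\lambda^2+4\lambda Y-6y_t^4+\tfrac38\left[2g^4+(g^2+g'^2)^2\right].
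\end{align}
Inserting them in $\dd B/\dd\ln\mu=16\pi^2(h_b^2\beta_\xi+h_b^4\beta_\lambda/24)$ and using $\lambda h_b^2=-12\xi$ reproduces the right hand side of (\ref{mudep}). Hence $B+F$ is scale independent at one loop.

For practical use we expand (\ref{Fren}) at large $z$:
\begin{align}
F_1&=\frac{z^2}8\left(\ln\frac z{\mu^2}-\frac56\right)+\frac z2\left(\ln\frac z{\mu^2}-\frac53\right)+\frac{19}{60}\ln z+c_1+\frac5{126z}+\dots,\nonumber\\
F_{1/2}&=\frac{z^2}6\left(\ln\frac z{\mu^2}-\frac32\right)+\frac z3\left(\ln\frac z{\mu^2}-1\right)+\frac{11}{180}\ln z+c_{1/2}-\frac{31}{3780z}+\dots\label{asym}
\end{align}
The leading terms reproduce the flat space Coleman--Weinberg potential. To fix the constants, we note that a zeta-regularized $\ln\det(D+z)$ has no constant term at large $z$, and that the change to $\MS$ affects only the $z$ and $z^2$ terms of $F_1$ and $F_{1/2}$. The constants therefore come from the zeta-regularized determinants of the massless operators,
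\begin{equation}
c_1=\zeta'(-3)-\tfrac32\zeta'(-1)+\tfrac{25}{96}\simeq0.514,\qquad
c_{1/2}=\tfrac43\left[\zeta'(-3)-\zeta'(-1)\right]\simeq0.228 .
\end{equation}
The scalar masses are small in the cases of interest, and a Taylor expansion gives
\begin{equation}\label{small}
F_0(-2m^2)-4F_0(m^2)=\left(\tfrac83-2\gamma_E-\ln\mu^2\right)m^2-0.21\,m^6+O(m^8).
\end{equation}

As an example we take
\begin{equation}\label{bench}
\mu=3H,\qquad y_t^2=0.22,\qquad g^2=0.30,\qquad g'^2=0.18,
\end{equation}
which are round values representative of $H\sim10^{13}$ GeV. For $\lambda=-0.008$ and $\xi=0.038$ we have $h_b^2=57$, $B=171.0$ and $\kappa=0.278$. The scalar, $W$, $Z$ and top contributions to $F$ are $-0.33$, $-15.55$, $-11.99$ and $44.11$. Thus $F=16.2$ and $\ln(\Gd/H)=-180.7$.

\section{Decay with a changing Hubble rate}\label{sec:eps}

We now turn to a spatially flat accelerating universe with scale factor $a$ and conformal time $\eta<0$. Its metric is $\Omega^2$ times the unit de Sitter metric $(-\dd\eta^2+\dd{\bf x}^2)/\eta^2$, where $\Omega=a|\eta|$. We denote the cosmic time of this auxiliary de Sitter space by $\tau=-\ln|\eta|$.

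Without the electroweak mass term, the classical SM action is Weyl invariant apart from the term $(\xi-\frac16)Rh^2/2$. We rescale the Higgs by $\Omega$ and the fermions by $\Omega^{3/2}$, and use $R=6(2-\epsilon)H^2$. The result is the SM in unit de Sitter space, with unchanged interactions and with the Higgs mass
\begin{equation}\label{mhat}
\hat m^2(\tau)=2+(\xi-\tfrac16)\Omega^2R=2-(1-6\xi)(2-\epsilon)(aH\eta)^2 .
\end{equation}
The positive frequency condition at $\eta\to-\infty$ is also unchanged, so the two decay problems have the same saddle points.

\subsection{Power-law inflation}

For constant $\epsilon<1$ we have $aH|\eta|=1/(1-\epsilon)$. The mass (\ref{mhat}) is then constant, $\hat m^2=12\hat\xi$, with
\begin{equation}\label{xihat}
\boxed{\ \hat\xi=\frac16-\left(\frac16-\xi\right)\frac{1-\epsilon/2}{(1-\epsilon)^2}\ }
\end{equation}
This combination is familiar from the index of the free mode functions \cite{Prokopec,JMPW}. The Weyl map shows that it also controls the nonlinear problem. Whenever $\hat\xi>0$, the leading decay exponent is $96\pi^2\hat\xi^2/|\lambda|$ to all orders in $\epsilon$. The rate is (\ref{rate}) with
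\begin{equation}\label{replace}
\xi\to\hat\xi,\qquad H\to\hat H=\Omega^{-1}=(1-\epsilon)H .
\end{equation}
By contrast, the exponent in (\ref{old}) is $96\pi^2\xi^2/|\lambda|$ for every $\epsilon$, up to the running of the couplings.

At one loop the Weyl map is anomalous. The couplings of the auxiliary theory are evaluated at $\mu\propto\hat H$ and drift slowly in time. In (\ref{replace}) we treat this drift adiabatically, which neglects terms of order $\epsilon$ times a loop factor. We can estimate their size in the example above. Equation (\ref{mudep}) gives $\dd B/\dd\ln\mu\simeq-15$, and the field relaxes in about $1/(4\xi)\simeq7$ e-folds, so the neglected terms in the exponent are of order $100\epsilon$. The term that we keep is $-B(1-6\xi)\epsilon/(2\xi)\simeq-1700\epsilon$.

For the couplings (\ref{bench}) with $\lambda=-0.008$ and $\xi=0.040$, changing $\epsilon$ from $0$ to $0.01$ gives $\hat\xi=0.0381$. It raises $\ln(\Gd/\hat H)$ from $-200.6$ to $-181.4$, which is a factor of order $10^8$ in the rate.

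\subsection{Escape dynamics for general slow roll}

Let $\epsilon$ now be a small but otherwise arbitrary function of $N=\ln a$. Expanding $|\eta|=\int_N^\infty\dd N'/(aH)$ to first order gives $aH|\eta|=1+\tilde\epsilon$, where
\begin{equation}
\tilde\epsilon(N)=\int_0^\infty\dd v\,e^{-v}\epsilon(N+v).
\end{equation}
To this order we may identify $N$ with $\tau$ in the argument of $\epsilon$. Equation (\ref{mhat}) becomes
\begin{equation}\label{dm}
\hat m^2=m^2+\delta m^2(\tau),\qquad \delta m^2=-(1-6\xi)(4\tilde\epsilon-\epsilon).
\end{equation}

A time-dependent perturbation has in general no continuation to the sphere, so we need a real-time saddle point. We use the method of logarithmic susceptibility \cite{Dykman}, in which the change of the exponent is the perturbation evaluated on the unperturbed escape path. Complex-time paths that end on a static saddle are used in a similar way in \cite{SS}.

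Consider the static patch and put $s=t-\frac12\ln(1-r^2)$. This is the cosmic time of the contracting flat slicing, whereas $\tau=t+\frac12\ln(1-r^2)$. A field $h=h_bf(s)$ solves the full unperturbed equation of motion if
\begin{equation}\label{ode}
f''-3f'+m^2f(1-f^2)=0 .
\end{equation}
We take the solution with $f(-\infty)=0$ and $f(+\infty)=1$, which is the time reverse of the damped roll from the maximum to the origin. We fix its origin by $f^2(0)=1/2$.

We will need $f$ in the strip $|{\rm Im}\,s|\leq\pi$, and we first show that it is analytic there for $m^2<5/8$, that is $\xi<5/96$. Write $\sigma=-s$, $f^2=1/(1+e^w)$ and $Q=\frac12\dd w/\dd\sigma$. Then (\ref{ode}) becomes
\begin{equation}\label{Q}
\frac{\dd Q}{\dd\sigma}=m^2-3Q+(1-3f^2)Q^2 .
\end{equation}
As ${\rm Re}\,\sigma\to-\infty$, $1-f$ is a convergent series in $e^{\kappa\sigma}$ and $Q\to\kappa/2$. Let $q$ be the smaller root of $2q^2-3q+m^2=0$, so that $\kappa/2<q<1/4$.

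On a horizontal line along which $|{\rm Im}\,w|\leq\pi/2$, we have $|f^2-\frac12|\leq\frac12$ and hence $|1-3f^2|\leq2$. Along it $\dd|Q|/\dd\sigma\leq m^2-3|Q|+2|Q|^2$, which implies $|Q|\leq q$. This applies in particular to the real axis. Conversely, if $|Q|\leq q$ in a strip of half-width at most $\pi$, vertical integration gives $|{\rm Im}\,w|\leq2\pi q<\pi/2$. The equations for $(w,Q)$ are analytic and bounded in a uniform neighbourhood of these values. The solution therefore extends to a wider strip in which $|{\rm Im}\,w|\leq\pi/2$ still holds. By continuity, both bounds extend to half-width $\pi$.

Equation (\ref{Q}) now also gives ${\rm Re}\,Q\geq(m^2-2q^2)/3>0$. It follows that $f^2$ approaches $0$ and $1$ exponentially at the ends of the strip. It also follows that $-\pi/2<{\rm Im}\,w<0$ on the line ${\rm Im}\,s=\pi$. Using Cauchy's theorem for the integral, we conclude that for real $s$
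\begin{equation}\label{props}
{\rm Im}\,f^2(s+i\pi)>0,\qquad \int_{-\infty}^\infty\dd s\;{\rm Im}\,f^2(s+i\pi)=\pi .
\end{equation}

The escape probability is a path integral on the thermal Schwinger--Keldysh contour. This runs from an early time to a late one, returns, and then descends by $i\beta=2\pi i$. On the forward and backward branches we take
\begin{equation}\label{saddle}
h_\pm=h_b\,f(s-\tau_c\mp i\pi),
\end{equation}
where the collective coordinate $\tau_c$ labels the time of the event. The continuation of $f$ through the strip joins the two branches along the thermal segment, so the thermal boundary condition holds. At late times both branches approach $h_b$, and the contour closes on the barrier.

The Lagrangian density on this solution is $h_b^2f'^2/2-V(h_bf)$, which is analytic in the strip. We can therefore deform the whole contour to a vertical segment at late times. This gives $iS=-2\pi(4\pi/3)V(h_b)=-B$. Thus (\ref{saddle}) is the real-time form of the Hawking--Moss saddle. As usual in this method, we take the saddle continuously connected to it to dominate under a small perturbation.

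Since the action is stationary, its first-order change is
\begin{equation}
i\,\delta S=-\frac i2\int\dd^4x\sqrt{-g}\;\delta m^2\,(h_+^2-h_-^2).
\end{equation}
The volume element is $4\pi r^2\dd r\,\dd\tau$, and $s=\tau-\ln(1-r^2)$. With $4\pi^2h_b^2/3=2B/m^2$ we find
\begin{equation}\label{kernel}
\begin{gathered}
\delta B=\frac{2B}{m^2}\int\dd\tau\,k(\tau-\tau_c)\,\delta m^2(\tau),\\
k(u)=\frac3\pi\int_0^1\dd r\,r^2\;{\rm Im}\,f^2\!\left(u-\ln(1-r^2)+i\pi\right).
\end{gathered}
\end{equation}
By (\ref{props}), $k$ is positive and has unit integral. Inserting (\ref{dm}), the exponent for an escape centred at $N_c$ is
\begin{equation}\label{Bgeneral}
\boxed{\ B(N_c)=\frac{96\pi^2\xi^2}{|\lambda|}\left[1-\frac{1-6\xi}{2\xi}\,\bar\epsilon\,\right],\qquad
\bar\epsilon=\int\dd N\,k(N-N_c)\,\frac{4\tilde\epsilon-\epsilon}{3}\ }
\end{equation}
to first order in $\epsilon$. This requires $\epsilon\ll4\xi$ during the escape, but involves no expansion in $\xi$ or in derivatives of $\epsilon$. For constant $\epsilon$ we have $\bar\epsilon=\epsilon$, in agreement with the Euclidean result (\ref{xihat}). For any positive non-decreasing $\epsilon$ we have $\tilde\epsilon\geq\epsilon$ and so $\bar\epsilon>0$. At this order the local de Sitter approximation overestimates the exponent for all such histories.

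We can check the kernel for $\xi\to0$. In this limit $Q\to4\xi$, so $f^2=1/(1+e^{-8\xi s})$ and
\begin{equation}\label{sech}
k(u)\simeq\frac{\dd f^2}{\dd u}=\frac{2\xi}{\cosh^2(4\xi u)} .
\end{equation}
The stochastic approach \cite{SY,Prokopec} is then valid. It assigns to a path $\varphi=h/H$ the exponent
\begin{equation}
2\pi^2\int\dd N\left[\varphi'+(4\xi-\epsilon)\varphi-\tfrac13|\lambda|\varphi^3\right]^2 .
\end{equation}
For $\epsilon=0$ the optimal path obeys $\varphi'=4\xi\varphi-|\lambda|\varphi^3/3$, so that $\varphi=h_bf$. The first-order change is $-4\pi^2\int\epsilon\,\dd(\varphi^2)$. This agrees with (\ref{Bgeneral}) and (\ref{sech}), since $\tilde\epsilon$ and $\epsilon$ have the same average over a broad kernel.

\subsection{Conditions for survival}

To turn the rate into a bound we adopt the conventional criterion \cite{MMR} that less than one decay is expected in our past light cone. Let $r_0$ be its comoving radius, and consider a period of constant $\epsilon$ ending at $\eta_f$. The light cone contains $(r_0/|\eta|)^3$ horizon volumes, each decaying at the rate $\Gd/\hat H$ per unit $\tau$. In de Sitter space this counting amounts to $\gamma=3H^3\Gd/4\pi$, the relation that holds for small bubbles.

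Neglecting the slow drift of the couplings, the expected number of decays is $e^{3{\cal N}}\Gd/(3\hat H)$, where ${\cal N}=\ln(r_0/|\eta_f|)$. The threshold value $\hat\xi=\xi_*$ is therefore fixed by
\begin{equation}\label{threshold}
B+F-\ln\frac{2\kappa B^{3/2}}{3\sqrt\pi}=3{\cal N},
\end{equation}
and the vacuum survives this period if
\begin{equation}\label{bound}
\xi>\frac16-\left(\frac16-\xi_*\right)\frac{(1-\epsilon)^2}{1-\epsilon/2}.
\end{equation}
Table \ref{tab} lists the values that follow from the expansions (\ref{asym}) and (\ref{small}).

\begin{table}[ht]
\centering
\begin{tabular}{c|c|cccc}
$\lambda$ & leading order & $\epsilon=0$ & $\epsilon=0.01$ & $\epsilon=0.05$ & $\epsilon=0.1$\\\hline
$-0.004$ & 0.0276 & 0.0257 & 0.0278 & 0.0362 & 0.0465\\
$-0.008$ & 0.0390 & 0.0378 & 0.0397 & 0.0474 & 0.0568\\
$-0.012$ & 0.0478 & 0.0470 & 0.0488 & 0.0559 & 0.0647
\end{tabular}
\caption{The lower bound (\ref{bound}) on $\xi$ for ${\cal N}=60$ and the couplings (\ref{bench}). All couplings, including $\xi$, refer to $\mu=3\hat H$. The second column uses (\ref{old}) with the tree-level potential and is the same for all $\epsilon$. The last digit is within the size of the neglected terms.}
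\label{tab}
\end{table}

At fixed $\xi$, the condition is a lower bound on $\lambda$ and hence an upper bound on the top mass. For $\xi\simeq0.047$ it allows $\lambda\gtrsim-0.012$ in de Sitter space, but only $\lambda\gtrsim-0.008$ if $\epsilon=0.05$. Taking the Planck scale slope $\dd\lambda/\dd m_t\simeq-0.0066\,{\rm GeV}^{-1}$ \cite{running} as a rough guide, this lowers the largest allowed top mass by about $0.6$ GeV.

The counting criterion is less precise than the rate. It treats horizon volumes as independent and the escape as instantaneous, although an escape takes several relaxation times. This makes the effective value of ${\cal N}$ uncertain, for the earlier estimate as well as for ours. Each unit of ${\cal N}$ changes $\xi_*$ by slightly less than one per cent.

\section{Discussion}\label{sec:disc}

We have replaced the estimates $V(h_{\rm max})\gtrsim H^4$ and (\ref{old}) by a computed decay rate, in the regime where $\lambda$ is negative at the inflationary scale and the curvature coupling provides the barrier. The result (\ref{rate}) contains the growth rate of the unstable mode, the constant modes of the Higgs doublet, and the determinants for arbitrary ratios of the particle masses to $H$.

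In exact de Sitter space the one-loop terms move the threshold in $\xi$ by two to seven per cent from its leading order value in table \ref{tab}. Part of this shift is already contained in the potential of \cite{MNRS}. The calculation thus supports the existing de Sitter bounds and removes their undetermined prefactor.

The evolution of $H$ has a larger effect, as the numerical study \cite{FRR} indicated. The reason is that the expansion parameter is $\epsilon/\xi$, and it multiplies an exponent of order $3{\cal N}$. Equations (\ref{xihat}) and (\ref{Bgeneral}) give this effect analytically, including the full quartic interaction and with no coarse-graining scale. The kernel (\ref{kernel}) shows that the decay responds to the expansion history over roughly $1/(4\xi)$ e-folds on either side of the event.

Several questions remain outside this calculation. When $\lambda$ is so close to zero that the barrier itself is generated by loops, as for the low top masses of \cite{EMN}, the vector and top terms in (\ref{F}) must be included in determining the saddle. A precise boundary in the $(m_t,m_h)$ plane requires multi-loop running from the electroweak scale, which we have not carried out. Finally, (\ref{Bgeneral}) does not cover the exit from inflation, where $\epsilon$ grows to order unity, or reheating. The bound (\ref{bound}) concerns the inflationary period only, and these later epochs may impose stronger conditions.

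\end{document}
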